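# A short self-contained proof of the Lai–Lin uniqueness theorem for fractional semilinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Lin proved that partial exterior measurements for $(-\Delta)^su+a(x,u)=0$ determine an analytic nonlinearity $a$. We give a short proof that uses no linearization, Runge approximation, strong maximum principle or regularity theory. The unique continuation property and the solvability of the forward problem are both proved here from textbook facts. The argument works in every bounded open set. It shows that two different nonlinearities are distinguished by every sufficiently small nonzero datum.

## 1. The theorem

Let $n\ge1$, $0<s<1$ and $\lambda=n+2s$. Solutions and coefficients are real-valued. For $u,\varphi\in H^s=H^s(\mathbb R^n)$, the fractional Laplacian is given by

$$
\langle(-\Delta)^su,\varphi\rangle=\mathcal E(u,\varphi):=\frac c2\iint\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{\lambda}}\,dx\,dy, \tag{1}
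$$

where $c=c_{n,s}>0$. The norm of $H^s$ is given by $\|u\|_{H^s}^2=\|u\|_2^2+\mathcal E(u,u)$.

Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set. Put

$$
\Omega_e=\mathbb R^n\setminus\overline\Omega,\qquad V=\{v\in H^s: v=0\text{ a.e. outside }\Omega\}.
$$

Call $a(x,z)$ *admissible* if $z\mapsto a(\cdot,z)$ is real analytic from $\mathbb R$ to $C(\overline\Omega)$ and

$$
a(x,0)=0,\qquad \partial_za(x,0)\ge0 .
$$

A *solution with datum* $f\in C_c^\infty(\Omega_e)$ is a bounded function $u\in f+V$ such that

$$
\mathcal E(u,\varphi)+\int_\Omega a(x,u)\varphi\,dx=0\qquad\text{for all }\varphi\in V. \tag{2}
$$

For small $\|f\|_\infty$ there is a unique small solution $u_f$ (Lemma 2 below). The Dirichlet-to-Neumann map is

$$
\Lambda_af=\big((-\Delta)^su_f\big)\big|_{\Omega_e}.
$$

**Theorem.** *Let $a_1\ne a_2$ be admissible. There is $\varepsilon>0$ such that, whenever $f\in C_c^\infty(\Omega_e)$ and $0<\|f\|_\infty\le\varepsilon$, the distributions $\Lambda_{a_1}f$ and $\Lambda_{a_2}f$ do not agree on any nonempty open subset of $\Omega_e$.*

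Taking $f$ to be a small multiple of a fixed nonzero function in $C_c^\infty(W_1)$ gives the main theorem of Lai and Lin [LL, Theorem 1.1].

**Corollary.** *Let $W_1,W_2\subset\Omega_e$ be nonempty open sets and let $a_1,a_2$ be admissible. If $\Lambda_{a_1}f=\Lambda_{a_2}f$ on $W_2$ for all sufficiently small $f\in C_c^\infty(W_1)$, then $a_1=a_2$ in $\Omega\times\mathbb R$.*

Lai and Lin assume in addition that $\Omega$ is a $C^{1,1}$ domain and that the $a_j$ are holomorphic with values in $C^s(\overline\Omega)$. In their setting the definitions agree. Indeed, $V$ is then the closure of $C_c^\infty(\Omega)$ in $H^s$ [M, Theorem 3.29], so (2) is the usual weak formulation. They too define $\Lambda_a$ through the small solution, which tends uniformly to zero with the datum. By the uniqueness in Lemma 2, this solution is $u_f$ for small data.

## 2. Previous proofs and what is new

The linear case is due to Ghosh, Salo and Uhlmann [GSU]. Ghosh, Rüland, Salo and Uhlmann [GRSU] showed that one measurement suffices in that case. For analytic nonlinearities we know of two methods.

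* **Lai and Lin [LL]** differentiate the solution to all orders with respect to the datum. They recover the Taylor coefficients of $a$ inductively, using the strong maximum principle for the linearized equation.
* **Li [Li]** needs only the first linearization. He compares Taylor coefficients inductively in the identity $a_1(x,u)=a_2(x,u)$, using Runge approximation to make the rescaled solution close to $1$. This is the simplest earlier argument we know. His theorem allows a magnetic potential, but assumes that $n\ge2$, that $\partial_za(x,0)$ has a positive lower bound, and that $W_1,W_2$ are far from $\Omega$.

Lin and Liu [LiL] avoid linearization when $a$ is a polynomial in $z$. For power series they return to higher order linearization, and they raise the question of whether countably many measurements suffice. Kow and Wang [KW] study nonlinearities of the form $q(x,|u|)u$.

| Ingredient | [LL] | [Li] | This paper |
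|---|---|---|---|
| Derivatives of the solution in the datum | all orders | first order | none |
| Nonvanishing of solutions | strong maximum principle | Runge approximation | Lemma 1 again |
| Forward problem | $L^\infty$ bound, boundary regularity [RS], contraction in $C^s$ | the same | one convex minimization and a truncation test |
| Unique continuation | quoted | quoted | proved in Lemma 1 |

The new step concerns the zero set of $a_1-a_2$. If $a_1\neq a_2$, then over some ball in $\Omega$ the only small zero of $(a_1-a_2)(x,\cdot)$ is $z=0$. A small common solution must therefore vanish on that ball, which unique continuation forbids. This removes the linearization, the induction, and the need for positive or specially chosen solutions.

The conclusion is also stronger. No boundary regularity is needed, and any sequence of nonzero data tending uniformly to zero determines $a$. The threshold $\varepsilon$ depends on the pair $a_1,a_2$, so we do not claim that one fixed measurement determines $a$.

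The following ideas are borrowed.

* The identity $a_1(x,u)=a_2(x,u)$ appears in [LL, Theorem 5.1]. Using unique continuation twice, outside and then inside $\Omega$, is the strategy of [GRSU] for the linear equation.
* Lemma 1 is known [GSU, Theorem 1.2] and goes back to Riesz [R]. Elementary proofs by differentiating the kernel appear in [IM] for Riesz potentials and in Berger and Schilling [BS]. They generate an algebra of functions of $n$ variables. Our variant keeps only the radial Laplacian step of [BS] and passes directly to a Gaussian. Passing from vanishing moments to the heat kernel is familiar from [FGKU].
* Truncation and convex minimization, used in Lemma 2, are standard. See [DRR] for the nonlinearity $q(x)u^p$.

The proof in Sections 3–5 invokes none of these results.

## 3. Unique continuation

**Lemma 1.** *If $w\in H^s$ and both $w$ and $(-\Delta)^sw$ vanish on a nonempty open set, then $w=0$.*

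*Proof.* Let the open set contain $B(x_0,2\rho)$, and put $B=B(x_0,\rho)$. For $x\in B$ and $k=0,1,2,\dots$ define

$$
I_k(x)=\int w(y)\,|x-y|^{-\lambda-2k}\,dy .
$$

Only points with $|x-y|\ge\rho$ contribute, and $w\in L^2$. So these integrals converge absolutely and may be differentiated under the integral sign.

For $\varphi\in C_c^\infty(B)$, the supports of $w$ and $\varphi$ are disjoint, so (1) gives $0=\mathcal E(w,\varphi)=-c\int I_0\varphi$. Thus $I_0=0$ in $B$. Since

$$
\Delta|x|^{-\mu}=\mu(\mu+2-n)|x|^{-\mu-2}\qquad(x\neq0),
$$

the function $\Delta I_k$ is a positive multiple of $I_{k+1}$. Hence every $I_k$ vanishes in $B$. Therefore, for each $x\in B$,

$$
\int w(y)\,|x-y|^{-\lambda}\,h\big(|x-y|^{-2}\big)\,dy=0
$$

for every polynomial $h$. By the Weierstrass theorem, the same holds for every $h\in C[0,\rho^{-2}]$.

Take $h(t)=t^{-\lambda/2}e^{-1/t}$, with $h(0)=0$. This gives $w*G=0$ in $B$, where $G(x)=e^{-|x|^2}$. The function

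$$
(w*G)(x)=e^{-|x|^2}\int w(y)e^{-|y|^2}e^{2x\cdot y}\,dy
$$

is real analytic on $\mathbb R^n$, as one sees by expanding $e^{2x\cdot y}$. So it vanishes identically, and $\widehat w\,\widehat G=0$. Since $\widehat G$ has no zeros, $w=0$. ∎

## 4. Small solutions

**Lemma 2.** *For each admissible $a$ there is $r_a>0$ with the following property. If $f\in C_c^\infty(\Omega_e)$ and $2\|f\|_\infty\le r_a$, then there is exactly one solution $u_f$ with datum $f$ and $\|u_f\|_\infty\le r_a$. It satisfies $\|u_f\|_\infty\le2\|f\|_\infty$.*

*Proof.* Put $M=\|f\|_\infty$, $d=\operatorname{diam}\Omega$ and $\kappa=\frac c2\int_{|y|>d}|y|^{-\lambda}dy$.

*An inequality.* Suppose that $u\in f+V$ and that $\varphi\in V$ is a nondecreasing function of $u$. Then the integrand in (1) is nonnegative. Keep only the pairs with $|x-y|>d$ that have one point in $\Omega$. The other point is then outside $\Omega$, so

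$$
\mathcal E(u,\varphi)\ge c\int_\Omega\varphi(x)\int_{|x-y|>d}\frac{u(x)-f(y)}{|x-y|^\lambda}\,dy\,dx
\ge2\kappa\int_\Omega\big(u\varphi-M|\varphi|\big). \tag{3}
$$

The case $f=0$ gives $\mathcal E(v,v)\ge2\kappa\|v\|_2^2$ for $v\in V$. Hence the quadratic form $Q(v)=\mathcal E(v,v)-\kappa\|v\|_2^2$ is comparable to $\|v\|_{H^s}^2$ on $V$.

*The truncated problem.* Choose $r_a>0$ so that $\partial_za\ge-\kappa$ on $\Omega\times[-r_a,r_a]$. Let $\tilde a(x,z)=a(x,z)$ for $|z|\le r_a$, and $\tilde a(x,z)=a(x,\pm r_a)$ for $\pm z>r_a$. As a function of $z$, the sum $\tilde a(x,z)+\kappa z$ is nondecreasing, uniformly Lipschitz, and zero at $0$. So

$$
P(x,z)=\int_0^z\big(\tilde a(x,t)+\kappa t\big)\,dt
$$

is nonnegative and convex in $z$. The functional

$$
J(v)=\tfrac12Q(v)+\mathcal E(f,v)+\int_\Omega P(x,v)\,dx
$$

is therefore $C^1$, coercive and strictly convex on the Hilbert space $V$. It has exactly one critical point, its minimizer. The equation $J'(v)=0$ is (2) for $u=f+v$, with $\tilde a$ in place of $a$. Thus the truncated equation has exactly one solution $u\in f+V$.

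*The bound.* Test that equation with $\varphi=(u-2M)_+\in V$. Where $\varphi>0$ we have $u>0$, and hence $\tilde a(x,u)\ge-\kappa u$. By (3),

$$
0=\mathcal E(u,\varphi)+\int_\Omega\tilde a(x,u)\varphi
\ge\int_\Omega\big(2\kappa(u-M)-\kappa u\big)\varphi=\kappa\int_\Omega\varphi^2 .
$$

So $u\le2M$. The same argument for $-u$, $-f$ and $-\tilde a(x,-z)$ gives $u\ge-2M$. In particular $\|u\|_\infty\le r_a$. The original and truncated equations coincide for functions bounded by $r_a$, so existence and uniqueness both follow. ∎

## 5. Proof of the Theorem

Let $b=a_1-a_2$. Since $b\ne0$ is analytic in $z$, its Taylor series at $z=0$ has a first coefficient $b_m\in C(\overline\Omega)$ that is not identically zero. Thus

$$
b(x,z)=z^m\big(b_m(x)+O(|z|)\big)\qquad\text{as }z\to0,\text{ uniformly in }x.
$$

Choose a ball $B\subset\Omega$ on which $|b_m|$ has a positive lower bound. Then there is $r$ with $0<r\le\min(r_{a_1},r_{a_2})$ such that

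$$
b(x,z)\ne0\qquad\text{for }x\in B,\ 0<|z|\le r. \tag{4}
$$

Put $\varepsilon=r/2$ and let $\|f\|_\infty\le\varepsilon$. By Lemma 2, the small solutions $u_1,u_2$ for $a_1,a_2$ with datum $f$ are bounded by $r$. Suppose that $\Lambda_{a_1}f=\Lambda_{a_2}f$ on a nonempty open set $W\subset\Omega_e$. We must show that $f=0$.

Both $u_1-u_2$ and $(-\Delta)^s(u_1-u_2)$ vanish on $W$. By Lemma 1, $u_1=u_2=:u$. Subtracting the two equations gives $b(x,u(x))=0$ a.e. in $\Omega$. By (4), $u=0$ a.e. in $B$. The equation now gives

$$
(-\Delta)^su=-a_1(x,0)=0\qquad\text{in }B.
$$

By Lemma 1 again, $u=0$ in $\mathbb R^n$. Hence $f=0$. ∎

## 6. Two complements

The proof of the main theorem is complete. The same method gives two further results.

### Obstacles

We recover the second theorem of Lai and Lin [LL, Theorem 1.2]. For $j=1,2$, let $D_j\Subset\Omega$ be open with $D_j=\operatorname{int}\overline{D_j}$. This holds for $C^{1,1}$ obstacles. Let $a_j$ be admissible on $\Omega_j=\Omega\setminus\overline{D_j}$. The obstacle problem is (2) on $\Omega_j$ with datum $f\in C_c^\infty(\Omega_e)$, so its solution vanishes on $D_j$.

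**Proposition 3.** *Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. If the two Dirichlet-to-Neumann maps agree on $W_2$ for all small $f\in C_c^\infty(W_1)$, then $D_1=D_2$ and $a_1=a_2$.*

*Proof.* We identify the obstacle as in [CLL] and [LL, Theorem 5.2]. Fix a small nonzero $f\in C_c^\infty(W_1)$. By Lemma 1, the two solutions are the same function $u\ne0$. On the open set $D_2\setminus\overline{D_1}\subset\Omega_1$ we have $u=0$ and $(-\Delta)^su=-a_1(x,0)=0$. By Lemma 1 this set is empty, so $D_2\subset\operatorname{int}\overline{D_1}=D_1$. By symmetry, $D_1=D_2$. Now apply the Corollary on $\Omega_1$. ∎

### Solutions of any size

For continuous solutions, one can drop smallness, uniqueness for the forward problem, and both conditions at $z=0$.

**Proposition 4.** *Let $a_1\ne a_2$ be real analytic from $\mathbb R$ to $C(\overline\Omega)$. At most countably many data $f$ admit solutions $u_1,u_2$ for $a_1,a_2$, continuous in $\Omega$, such that $(-\Delta)^su_1=(-\Delta)^su_2$ on some nonempty open subset of $\Omega_e$.*

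*Proof.* Let $f$ be such a datum and put $b=a_1-a_2$. As before, $u_1=u_2=:u$ and $b(x,u(x))=0$ in $\Omega$. Let $k\ge1$ be the least integer for which $(\partial_z^kb)(x,u(x))\not\equiv0$ in $\Omega$. It exists because $b(x,\cdot)$ is a nonzero analytic function for some $x\in\Omega$.

By continuity, there are a ball $B\subset\Omega$ and an interval $I$, both with rational centre and radius, such that $u(B)\subset I$ and $\partial_z^kb$ has no zero in $B\times I$. For $x\in B$, the value $u(x)$ is then the only zero in $I$ of the strictly monotone function $\partial_z^{k-1}b(x,\cdot)$.

So the triple $(k,B,I)$ determines $u$ and $(-\Delta)^su=-a_1(x,u)$ on $B$. By Lemma 1 it determines $u$, and hence $f$. There are only countably many such triples. ∎

Thus the Corollary holds whichever continuous solutions are chosen to define the two Dirichlet-to-Neumann maps.
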